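\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Absence and existence of the transition between two mesons and a tetraquark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two quarks of mass $m$ and two antiquarks of mass $M\ge m$ in the string-flip model of Toledano Ju\'arez and Toledo S\'anchez. The particles form either two mesons or a tetraquark held by a Steiner tree with half the meson string tension. A variational simulation of this model found that two mesons are favored at low density and the tetraquark at high density. We prove inequalities between the exact energies. For the ground state there is no such transition: the tetraquark lies lower at every density and for every mass ratio, in a box as well as in a harmonic trap. For wave functions that are odd in both pairs, as in the simulation, the isolated tetraquark crosses the two-meson threshold at a single mass ratio, located between 2 and 8. Below this ratio we prove that a transition does occur in the trap. For $M/m\ge9$ the tetraquark is already favored at zero density, which reverses the ordering reported for $uu\bar b\bar b$. We also show that string flips alone cannot bind two mesons by more than 8.2\% of the threshold energy, or 0.8\% in the odd case, whatever the masses.
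\end{abstract}

\maketitle

\section{Introduction}
Two quarks and two antiquarks can neutralize their color as a pair of mesons or as a connected tetraquark. Which arrangement costs less energy matters both for spectroscopy and for quark recombination. String-flip models \cite{lenz,carlson} turn this question into a definite four-body problem.

Most work concerns the isolated system. Vijande, Valcarce and Richard found numerically that it is weakly bound \cite{vvr}, and Ay, Richard and Rubinstein proved binding for mass ratios above 6402 \cite{arr}. Color mixing was included in Refs.~\cite{vvr13,bicudo}, and Hall--Post lower bounds for tetraquarks are reviewed in Ref.~\cite{hallpost}. More recent studies treat the crossing of string configurations for static quarks \cite{andreev} and compact doubly heavy states \cite{qcdstring}.

The density dependence was studied by Toledano Ju\'arez and Toledo S\'anchez \cite{tt,tt2}. They placed the particles in a box, gave the connected string half the meson tension, and performed a Monte Carlo simulation with a one-parameter wave function. They found two mesons to be lower at low density for all flavors, and the tetraquark to be lower at high density. Both energies in this comparison are variational upper bounds, so it does not fix the order of the exact levels. We know of no later work that does.

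In the present work we supply the missing lower bounds. The main result is that the ground state of this model has no transition, at any density or mass ratio. When spatial antisymmetry is imposed, the low density ordering depends on a critical mass ratio. In section II, we collect bounds for a linear potential. In section III, we define the model and the trial functions. In section IV, we bound the two-meson and tetraquark energies from below. In section V, we present the results on: A) the ground state at every density, B) the critical mass ratio, C) the transition in a trap, D) the mixed system and the role of the tension. Section VI contains the conclusions. The decimals in the proofs are values of closed expressions or tabulated Airy zeros.

\section{One particle in a linear potential}
We set $\hbar$ and the meson string tension to one, and omit rest masses. Let $e_d$ be the lowest eigenvalue of $p^2+r$ in $d$ dimensions. By scaling,
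\begin{equation}
\lambda p^2+\kappa r\ge e_d\,\lambda^{1/3}\kappa^{2/3}.
\label{scale}
\end{equation}

\subsection{Exact solution}
In three dimensions, $-e_3=-2.338107\ldots$ is the first zero of the Airy function. With $\mu=mM/(m+M)$, the two-meson threshold is
\begin{equation}
E_{th}=2e_3(2\mu)^{-1/3}=4.67621\,(2\mu)^{-1/3}.
\end{equation}

\subsection{Lower bounds}
We will also need
\begin{equation}
e_5\ge3.355,\qquad e_6\ge3.81 .
\label{e56}
\end{equation}
These follow by Barta's method \cite{barta}. For a vector field $\vec F$, the inequality $\|(\nabla+\vec F)f\|^2\ge0$ gives $p^2\ge\nabla\cdot\vec F-F^2$. Take $\vec F=\omega\vec r/\xi$ with $\xi=\sqrt{1+r/b}\ge1$, and put $\gamma=\omega^2b^2$. Then
\begin{align}
\nabla\cdot\vec F-F^2+r={}&d\omega+(\xi-1)P_d(\xi)/\xi^3,\\
P_d={}&(b-\gamma)(\xi^4+\xi^3)+(\gamma-d\omega)\xi^2\nonumber\\
&+(\gamma-\omega/2)\xi-\omega/2 .\nonumber
\end{align}
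We choose $(\omega,b)=(0.671,2.07)$ for $d=5$ and $(0.635,2.3)$ for $d=6$. In terms of $t=\xi-1.4$,
\begin{align*}
P_5&\simeq0.0282-0.0257t+0.821t^2+0.929t^3+0.141t^4,\\
P_6&\simeq0.0369-0.0659t+0.987t^2+1.102t^3+0.167t^4 .
\end{align*}
For $t\ge-0.4$ both exceed $0.028-0.066|t|+0.44t^2$, which is positive. Hence $e_d\ge d\omega$, and this is Eqn.~(\ref{e56}).

Non-radial potentials are handled by the Faber--Krahn argument \cite{liebloss}. Let $W\ge0$ be a potential, $w\ge0$ a radial nondecreasing one, and $f$ a real function. Suppose that for all $t\ge0$
\begin{equation}
{\rm vol}\{W\le t,\ f\ne0\}\le{\rm vol}\{w\le t\}.
\label{vol}
\end{equation}
Then
\begin{equation}
\int\left(\lambda|\nabla f|^2+Wf^2\right)\ge
\inf{\rm spec}(\lambda p^2+w)\int f^2 .
\label{fk}
\end{equation}
Indeed, the symmetric decreasing rearrangement $f^*$ has the same norm as $f$ and no larger kinetic energy. Eqn.~(\ref{vol}) implies $\int_{W>t}f^2\ge\int_{w>t}f^{*2}$, and integration over $t$ gives $\int Wf^2\ge\int wf^{*2}$.

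\section{Four-body system}
\subsection{String-flip potential}
The quarks are at $\vec r_1,\vec r_2$ and the antiquarks at $\vec r_3,\vec r_4$. The two-meson and tetraquark potentials of Ref.~\cite{tt} are
\begin{align}
V_{2m}&=\min(r_{13}+r_{24},\,r_{14}+r_{23}),\qquad V_{4Q}=S/2,\\
S&=\min_{\vec k,\vec l}\,(r_{1k}+r_{2k}+r_{kl}+r_{3l}+r_{4l}).
\end{align}
The mixed system has $V_{mix}=\min(V_{2m},V_{4Q})$. As in Refs.~\cite{tt,vvr}, these potentials act on the spatial wave function only. We use the coordinates
\begin{equation}
\vec x=\vec r_1-\vec r_2,\quad \vec y=\vec r_3-\vec r_4,\quad
\vec z=\vec R_{12}-\vec R_{34},
\end{equation}
where $\vec R_{ij}=(\vec r_i+\vec r_j)/2$. The length $S$ is a convex function of the positions, being a partial minimum of a jointly convex function. The triangle inequality gives $S\ge x+y$.

\subsection{Density and exchange symmetry}
The density $\rho=4/L^3$ is set by a cubic box of side $L$ with Dirichlet walls. We also consider the trap $\sum_i r_i^2/(8m_i\ell^4)$, for which $\rho\propto\ell^{-3}$. As in the box, its free orbitals do not depend on the masses.

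We write $E^+_{2m}(\rho)$ and $E^+_{4Q}(\rho)$ for the lowest energies among wave functions that are even under each of $1\leftrightarrow2$ and $3\leftrightarrow4$. The superscript $-$ refers to functions that are odd under each. In a container the ground state is unique and positive, so $E^+$ is the lowest energy without any symmetry restriction. The Pauli principle allows an even function for a color antitriplet diquark of spin one. The Slater determinants of Ref.~\cite{tt} are odd, with a diquark correlation vanishing as $r^2$, so the energies found there are to be compared with $E^-$.

By $E(0)$ we mean the bottom of the spectrum with no container. It is the limit of $E(\rho)$ as $\rho\to0$, since a container can only raise the energy and compactly supported functions approach $E(0)$. Two distant mesons can be combined with either symmetry, so
\begin{equation}
E^\pm_{2m}(0)\le E_{th}.
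\label{upperth}
\end{equation}
At zero density all energies scale as $(2\mu)^{-1/3}$, and we set $2\mu=1$. The relative kinetic energy is then
\begin{equation}
T=(1+\delta)p_x^2+(1-\delta)p_y^2+\frac{p_z^2}2,\quad
\delta=\frac{M-m}{M+m}.
\label{kin}
\end{equation}

\subsection{Variational wave function}
For the tetraquark we use
\begin{equation}
\Psi_n=(x_1y_2)^n\exp\left(-\frac{x^2}{4\sigma_x^2}
-\frac{y^2}{4\sigma_y^2}-\frac{z^2}{4\sigma_z^2}\right),
\end{equation}
where $x_1,y_2$ are Cartesian components. The even case is $n=0$ and the odd case is $n=1$.

Place the junctions at $\vec k=\vec R_{12}-\theta_x\vec z$ and $\vec l=\vec R_{34}+\theta_y\vec z$, with $\theta_{x,y}=\nu\sigma_{x,y}/(2\sigma_z)$. If $\nu(\sigma_x+\sigma_y)\le2\sigma_z$, then $r_{kl}=(1-\theta_x-\theta_y)z$. A Gaussian vector with variance $\sigma^2$ per component has mean length $\sqrt{8/\pi}\,\sigma$. Thus, for $n=0$,
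\[
\av{r_{1k}+r_{2k}}=\av{|\vec x+2\theta_x\vec z|}
=\sqrt{8/\pi}\,\sqrt{\sigma_x^2+4\theta_x^2\sigma_z^2}.
\]
For $n=1$, the angular average multiplies the normalized Gaussian density of $\vec x$ by $x^2/(3\sigma_x^2)$. This amounts to applying $1+\frac13\sigma_x\partial_{\sigma_x}$ at fixed $\theta_x$. Adding the five segments,
\begin{align}
\av{V_{4Q}}&\le\sqrt{2/\pi}\,\left[b_n(\nu)(\sigma_x+\sigma_y)+\sigma_z\right],
\label{gauss}\\
b_n(\nu)&=\sqrt{1+\nu^2}+\frac{n}{3\sqrt{1+\nu^2}}-\frac\nu2 .\nonumber
\end{align}
In particular $b_0(1/\sqrt3)=\sqrt3/2$ and $b_1(3/4)=137/120$. The first coefficient also occurs in the pointwise bound of Ref.~\cite{arr}, which holds for $\min(V_{2m},S)$ but not for $S$ alone. The kinetic energy is
\begin{equation}
\av T=\frac{3+2n}4\left(\frac{1+\delta}{\sigma_x^2}
+\frac{1-\delta}{\sigma_y^2}\right)+\frac3{8\sigma_z^2}.
\label{gaussT}
\end{equation}
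Table~\ref{trial} lists the resulting upper bounds. Each odd entry also holds for larger $M/m$, because $\sigma_x>\sigma_y$.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
$n$&$M/m$&$\nu$&$\sigma_x$&$\sigma_y$&$E_{4Q}(0)$&$E_{4Q}(0)/E_{th}$\\\hline
0&any&$1/\sqrt3$&1.3&1.3&$<3.8571$&$<0.825$\\
1&8&3/4&1.7&0.85&$<4.6492$&$<0.995$\\
1&9&3/4&1.7&0.8&$<4.6194$&$<0.988$\\
1&14&3/4&1.7&0.7&$<4.5067$&$<0.964$\\\hline
\end{tabular}
\caption{Upper bounds from Eqns.~(\ref{gauss}) and (\ref{gaussT}), with $\sigma_z=1$ and $2\mu=1$.}
\label{trial}
\end{table}

\section{Energy bounds}
\subsection{Two mesons}
Fix $\vec y$ and regard $V_{2m}$ as a function of $(\vec x,\vec z)\in\mathbb R^6$. For either pairing, the change to the two string vectors has unit Jacobian. The set where their lengths add up to at most $t$ therefore has volume $(8\pi)^2t^6/6!=4\pi^2t^6/45$. The set $\{V_{2m}\le t\}$ is the union of two such sets. Since a ball of radius $r$ has volume $\pi^3r^6/6$, Eqn.~(\ref{vol}) holds with $w=\kappa_+r$, where
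\begin{equation}
\kappa_+=(15\pi/16)^{1/6}.
\end{equation}

For a function odd in $\vec x$ we treat the positive and negative parts separately, as in the Krahn--Szeg\H{o} bound on a second eigenvalue \cite{henrot}. Each part lives on a set disjoint from its image under $\vec x\to-\vec x$, and $V_{2m}$ is even in $\vec x$. The volume in Eqn.~(\ref{vol}) is thus halved, and $\kappa_+$ is replaced by
\begin{equation}
\kappa_-=(15\pi/8)^{1/6}.
\end{equation}

Rescaling $\vec x$ and $\vec z$ by inverse factors preserves volumes and turns $\alpha p_x^2+\beta p_z^2$ into $\sqrt{\alpha\beta}\,(p_x^2+p_z^2)$. Eqns.~(\ref{scale}) and (\ref{fk}) then give, for all $\alpha,\beta>0$,
\begin{equation}
\alpha p_x^2+\beta p_z^2+V_{2m}\ge e_6(\alpha\beta)^{1/6}\kappa_\pm^{2/3}.
\label{op}
\end{equation}
The same holds with $p_y$ in place of $p_x$.

We draw two consequences. First, in the manner of the Hall--Post decompositions \cite{hallpost}, $T+V_{2m}$ is the average of the two operators (\ref{op}) with $\alpha=2$, $\beta=1/2$ and weights $(1\pm\delta)/2$. Hence $E_{2m}^+(0)>4.295$ and $E_{2m}^-(0)>4.639$. For all masses, therefore,
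\begin{equation}
E^+_{2m}(0)>0.918\,E_{th},\qquad E^-_{2m}(0)>0.992\,E_{th}.
\label{2m}
\end{equation}
Second, we take the expectation of Eqn.~(\ref{op}) in any state, choose $\alpha\av{p_x^2}=\beta\av{p_z^2}$, and optimize over $\alpha\beta$. This gives the uncertainty relation
\begin{equation}
\av{V_{2m}}^2\ge\frac{3c}{\sqrt{\av{p_x^2}\av{p_z^2}}},\qquad
c=\frac{2e_6^3\kappa_+^2}{81}>1.957 .
\label{unc}
\end{equation}
Here $\vec p_x=(\vec p_1-\vec p_2)/2$. The potential is translation invariant, so the fourth coordinate, which is held fixed, can be $\theta\vec R_{12}+(1-\theta)\vec R_{34}$ for any $\theta$. We may thus take
\begin{equation}
\vec p_z=(1-\theta)(\vec p_1+\vec p_2)-\theta(\vec p_3+\vec p_4).
\label{pz}
\end{equation}
A similar freedom is used in the optimized Hall--Post bounds.

\subsection{Tetraquark}
Let $\hat n$ be a unit vector, and let $\vec g_x,\vec g_y$ satisfy $|\vec g\pm\hat n/2|\le1$. Take the scalar products of $\vec r_{1,2}-\vec k$ with $\hat n/2\pm\vec g_x$, of $\vec k-\vec l$ with $\hat n$, and of $\vec l-\vec r_{3,4}$ with $\hat n/2\mp\vec g_y$. The junctions cancel in the sum, leaving
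\begin{equation}
S\ge\hat n\cdot\vec z+\vec g_x\cdot\vec x+\vec g_y\cdot\vec y .
\label{dual}
\end{equation}
Put $q=\hat n\cdot\hat x$. For $|q|\le1/2$ we take $\vec g_x$ of length $\sqrt3/2$ along the part of $\vec x$ normal to $\hat n$. Otherwise we take $\vec g_x=\hat x-{\rm sgn}(q)\,\hat n/2$. Both choices are allowed, and $\vec g_x\cdot\hat x$ equals $\frac{\sqrt3}2\sqrt{1-q^2}$ and $1-|q|/2$, respectively. Its average over $\hat n$ is $1-\zeta$, with
\begin{equation}
\zeta=\frac12-\frac{\pi}{8\sqrt3}=0.273275\ldots
\end{equation}
We choose $\vec g_y$ in the same way.

At fixed $\vec x,\vec y$, the set of $\vec z$ with $S-x-y\le t$ is convex. By Eqn.~(\ref{dual}), the average of its support function is at most $t+\zeta(x+y)$. Urysohn's inequality \cite{schneider} states that a convex body has no more volume than the ball whose radius is the average of its support function. So Eqn.~(\ref{fk}) applies to $W=S-x-y$ and gives
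\begin{equation}
p_z^2+S\ge x+y+{\cal E}\big(\zeta(x+y)\big).
\label{ury}
\end{equation}
Here ${\cal E}(s)$ is the lowest eigenvalue of $h_s=p_z^2+(z-s)_+$ in three dimensions, and $(\cdot)_+$ is the positive part.

The function ${\cal E}$ is convex, by an argument of Brascamp and Lieb \cite{bl}. The potential is jointly convex in $(\vec z,s)$, and marginals of log-concave functions are log-concave. By the Trotter formula, $\av{f|e^{-th_s}|f}$ is then log-concave in $s$ for a Gaussian $f$, and we let $t\to\infty$.

One tangent of ${\cal E}$ can be found exactly. Let $-e'=-1.018793\ldots$ be the first zero of ${\rm Ai}'$, and $s_0=\pi/(2\sqrt{e'})=1.55624\ldots$ Consider the reduced radial function equal to $\sin(\sqrt{e'}z)$ for $z\le s_0$ and to ${\rm Ai}(z-s_0-e')/{\rm Ai}(-e')$ beyond. It is a nodeless eigenfunction of $h_{s_0}$, so ${\cal E}(s_0)=e'$. Its two pieces have squared norms $s_0/2$ and $e'$. The Hellmann--Feynman theorem gives ${\cal E}'(s_0)=-e'/(e'+s_0/2)=-0.56697$. Inserting the tangent in Eqn.~(\ref{ury}),
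\begin{equation}
p_z^2+S\ge1.901+0.845\,(x+y).
\end{equation}

The remaining problem separates. A function odd in $\vec x$ has angular momentum at least one in $\vec x$, and the radial P-wave equation is the S-wave equation in five dimensions. The same holds for $\vec y$. Since $e_5(0.845/2)^{2/3}>1.889$,
\begin{equation}
E^-_{4Q}(0)\ge0.9505+1.889\left[(1+\delta)^{1/3}+(1-\delta)^{1/3}\right].
\label{4Q}
\end{equation}

\section{Results}
We prove three statements about the exact energies:
\begin{itemize}
\item \emph{Ground state.} For all masses and all densities, in the box or in the trap,
\begin{equation}
E^+_{4Q}(\rho)<E^+_{2m}(\rho).
\label{main}
\end{equation}
\item \emph{Critical mass ratio.} There is a number $2<r_c<8$ such that $E^-_{4Q}(0)>E_{th}$ for $M/m<r_c$ and $E^-_{4Q}(0)<E_{th}$ for $M/m>r_c$. At sufficiently low density, in either container, $E^-_{2m}<E^-_{4Q}$ if $M/m<r_c$, while $E^-_{4Q}<E^-_{2m}$ if $M/m\ge9$.
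\item \emph{Transition.} In the trap, $E^-_{4Q}<E^-_{2m}$ at sufficiently high density, for any masses. For $M/m<r_c$ the two levels therefore cross at a finite, nonzero density.
\end{itemize}

\subsection{Ground state at every density}
At $\rho=0$, Eqn.~(\ref{main}) follows from Table~\ref{trial} and Eqn.~(\ref{2m}), with a gap larger than $0.093\,E_{th}$.

For $\rho>0$, let $\Psi$ be the exact two-meson ground state. We will construct a product state $\Phi$ in which each particle has the same $\av{p_i^2}$ as in $\Psi$, and for which $\av{V_{4Q}}_\Phi<\av{V_{2m}}_\Psi$. The masses then drop out of the comparison.

{\it Potential energy of $\Psi$}: Define, in the state $\Psi$,
\begin{align*}
6J_x&=\av{(\vec p_1-\vec p_2)^2},& 6A&=\av{(\vec p_1+\vec p_2)^2},\\
6J_y&=\av{(\vec p_3-\vec p_4)^2},& 6B&=\av{(\vec p_3+\vec p_4)^2},
\end{align*}
together with $6C=\av{(\vec p_1+\vec p_2)\cdot(\vec p_3+\vec p_4)}$ and $\varepsilon=|C|/\sqrt{AB}<1$. By exchange symmetry,
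\[
J_1\equiv\frac{\av{p_1^2}}3=\frac{J_x+A}2,\qquad
J_3\equiv\frac{\av{p_3^2}}3=\frac{J_y+B}2 .
\]
This subsection does not use $M\ge m$, so we may assume $J_1\le J_3$. The best choice of $\theta$ in Eqn.~(\ref{pz}) gives
\begin{equation}
\frac6{\av{p_z^2}}=\frac{A+B+2C}{AB-C^2}
\ge\frac{A^{-1}+B^{-1}}{1+\varepsilon},
\end{equation}
where we used $2|C|\le\varepsilon(A+B)$. We apply Eqn.~(\ref{unc}) with the smaller of $\av{p_x^2}=3J_x/2$ and $\av{p_y^2}=3J_y/2$. This yields
\[
\av{V_{2m}}_\Psi^4\ge\frac{c^2}{1+\varepsilon}
\left(\frac1{J_xA}+\frac1{J_yB}\right).
\]
Since $J_xA\le J_1^2$ and $J_yB\le J_3^2$,
\begin{equation}
\av{V_{2m}}_\Psi^2\ge\frac{c\,D}{\sqrt{1+\varepsilon}},\qquad
D=\sqrt{J_1^{-2}+J_3^{-2}}.
\label{low}
\end{equation}

{\it Effect of the walls}: In the box, $\varepsilon$ cannot be large unless $J_1$ is well above its minimum $J_0=\pi^2/L^2$. Let $\vec P=\vec p_1+\sum_{j>1}t_j\vec p_j$, with real $t_j$. Each component of $\vec P$ differentiates along lines on which a coordinate of particle 1 advances at unit rate. Such a line meets the allowed region in an interval of length at most $L$, and $\Psi$ vanishes at its ends. Therefore $\av{P^2}\ge3J_0$, and in particular $J_1\ge J_0$.

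With $s=\sqrt{1-\varepsilon^2}$, we choose
\[
(1+s)\vec P=s(\vec p_1-\vec p_2)+\vec p_1+\vec p_2-\frac CB(\vec p_3+\vec p_4).
\]
The cross terms with $\vec p_1-\vec p_2$ vanish by symmetry, so $\av{P^2}=12s^2J_1/(1+s)^2$. Put $\eta=\sqrt{J_0/J_1}$ and $\tau=\sqrt{1-\eta^2}$. We obtain $s\ge\eta/(2-\eta)$, that is,
\begin{equation}
\varepsilon^2\le\frac{4\tau^2}{(1+\eta)(2-\eta)^2}
\le\frac{4\tau^2}{2+\frac32\tau^2}.
\end{equation}
The last step holds because the denominators differ by $(1-\eta)^2(\eta+\frac12)$. The function $2/\sqrt{2+3\tau^2/2}$ is convex in $\tau^2$ and lies below its chord on $[0,1]$. Hence $\varepsilon\le1.415\tau-0.345\tau^3$. Now
\begin{align*}
&(1+0.725\tau-0.275\tau^2)^2-(1+1.415\tau-0.345\tau^3)\\
&\qquad\ge\tau\left[0.035-0.024375\tau-0.05375\tau^2(1-\tau)\right],
\end{align*}
which is nonnegative since $\tau^2(1-\tau)\le4/27$. Thus
\begin{equation}
\sqrt{1+\varepsilon}\le0.725(1+\tau)+0.275(1-\tau^2).
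\label{eps}
\end{equation}

{\it The product state}: Center the box at the origin and let $a=1/(1-\tau)\ge1$. We put both quarks in the orbital $\prod_{j=1}^3\cos^a(\pi X_j/L)$, where $X_j$ are the Cartesian coordinates. It has
\[
\frac{\av{p^2}}3=\frac{J_0a^2}{2a-1}=\frac{J_0}{1-\tau^2}=J_1 .
\]
We put both antiquarks in the same orbital contracted by the factor $\sqrt{J_1/J_3}\le1$. This state $\Phi$ fits in the box and has the kinetic energy of $\Psi$.

In the Appendix we show that the mean of a convex function does not decrease when a quark coordinate is replaced by a centered Gaussian of a certain variance $\sigma_1^2$, with $2\sigma_1^2J_0\le1/(a+8/21)$. For the antiquarks, scaling gives $\sigma_3^2J_3=\sigma_1^2J_1$. Combining this with Eqn.~(\ref{eps}),
\begin{equation}
2\sigma_1^2J_1\sqrt{1+\varepsilon}\le\frac{0.725a+0.275}{a+8/21}\le0.725 .
\label{width}
\end{equation}

In the trap we take instead Gaussian orbitals, with position variances $\sigma_i^2=1/(4J_i)$. The kinetic energy is again unchanged, and by the Heisenberg inequality the trap energy does not increase. The left side of Eqn.~(\ref{width}) is now at most $1/\sqrt2<0.725$.

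{\it Comparison}: Since $S$ is convex, we can replace the twelve independent coordinates by Gaussians, one at a time. Then $\vec x,\vec y,\vec z$ are independent, with $\sigma_x^2=2\sigma_1^2$, $\sigma_y^2=2\sigma_3^2$ and
\[
\sigma_z^2=\frac{\sigma_1^2J_1}2\left(J_1^{-1}+J_3^{-1}\right)
\le\frac{\sigma_1^2J_1D}{\sqrt2}.
\]
They satisfy $\sigma_x+\sigma_y\le2\sqrt2\,\sigma_z$. So Eqn.~(\ref{gauss}) applies with $\nu=1/\sqrt3$ and gives $\av{V_{4Q}}_\Phi\le\sqrt{2/\pi}\,(1+\sqrt6)\sigma_z$. From Eqns.~(\ref{low}) and (\ref{width}),
\begin{equation}
\frac{\av{V_{4Q}}_\Phi^2}{\av{V_{2m}}_\Psi^2}
\le\frac{0.725\,(1+\sqrt6)^2}{\sqrt2\,\pi c}<0.993 .
\end{equation}
The variational principle now proves Eqn.~(\ref{main}).

\subsection{Critical mass ratio}
The dependence on the masses follows from the concavity argument familiar from the hydrogen molecule and from doubly heavy tetraquarks \cite{art,arv}. By Eqn.~(\ref{kin}), $E^-_{4Q}(0)$ is an infimum of affine functions of $\delta$. It is therefore concave and continuous for $|\delta|<1$. It is also even, by the exchange of quarks with antiquarks.

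For $|\delta|\le1/3$, which covers $M/m\le2$, Eqn.~(\ref{4Q}) gives
\[
E^-_{4Q}(0)\ge0.9505+1.889\times1.9742>4.679>E_{th}.
\]
At $M/m=8$, Table~\ref{trial} gives $E^-_{4Q}(0)<E_{th}$. By concavity the threshold is crossed exactly once for $\delta>0$, and this defines $r_c$.

For $M/m<r_c$, Eqn.~(\ref{upperth}) gives $E^-_{2m}(0)<E^-_{4Q}(0)$. For $M/m\ge9$,
\begin{equation}
E^-_{4Q}(0)<0.988\,E_{th}<0.992\,E_{th}<E^-_{2m}(0).
\end{equation}
Both inequalities are strict, so they persist at small $\rho$.

Table~\ref{flavors} compares the bounds with the simulation. Its low density ordering is confirmed for $ud$ and $us$ and is reversed for $ub$, where the exact tetraquark energy is below 3.67 and the variational value was 4.07. The trial function of Ref.~\cite{tt} treats quarks and antiquarks alike. It has $\av{p_x^2}=\av{p_y^2}$ and gains nothing from $\delta$, which explains why it gives between $1.07$ and $1.08$ times $E_{th}$ for all four flavors.

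\begin{table*}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline\hline
System&$M/m$&$E_{th}$&$E^+_{2m}$&$E^+_{4Q}$&$E^-_{2m}$&$E^-_{4Q}$&
Tetraquark in Ref.~\cite{tt}\\\hline
$ud$&1&4.676&$>4.29$&$<3.86$&$>4.63$&$>4.72$&$5.02\pm0.02$\\
$us$&1.44643&4.422&$>4.05$&$<3.65$&$>4.38$&$>4.45$&$4.77\pm0.02$\\
$uc$&4.6131&3.962&$>3.63$&$<3.27$&$>3.93$&$>3.82$&$4.24\pm0.02$\\
$ub$&14.0774&3.797&$>3.48$&$<3.14$&$>3.76$&$<3.67$&$4.07\pm0.02$\\\hline
\end{tabular}
\caption{Bounds on the exact energies at zero density, in units with $m=1$, for the mass ratios of Ref.~\cite{tt}. The label $ub$ stands for $uu\bar b\bar b$, and similarly for the others.}
\label{flavors}
\end{table*}

\subsection{Transition in a trap}
With lengths measured in units of $\ell$, the Hamiltonian is $\ell^{-2}(H_0+\ell^3V)$, where $H_0$ is an oscillator independent of $\ell$. The potentials grow at most linearly, so regular perturbation theory applies. The energies are continuous in $\ell$, and
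\begin{equation}
E^-=E_{free}+\ell\min\av V+O(\ell^4).
\end{equation}
The minimum is over the nine-dimensional space of states $\sum K_{ij}x_iy_j\exp(-\sum_kr_k^2/4)$.

For the tetraquark, Eqn.~(\ref{gauss}) with $n=1$, $\sigma_x=\sigma_y=\sqrt2$, $\sigma_z=1$ and $\nu=1/\sqrt2$ gives
\begin{equation}
\min\av{V_{4Q}}\le\frac{22}{3\sqrt3}\sqrt{\frac2\pi}<4.234\sqrt{\frac2\pi}.
\label{dense4}
\end{equation}

For two mesons, put $\vec u=(\vec x-\vec y)/2$, $\vec v=(\vec x+\vec y)/2$ and $w=\min(u,v)$. The first pairing costs $|\vec z+\vec u|+|\vec z-\vec u|\ge2\max(z,u)$, and the second is obtained by $\vec u\to\vec v$. Hence $V_{2m}\ge2z+2(w-z)_+$. In all the states above, $\vec z$ is a standard Gaussian independent of $\vec u$ and $\vec v$. Jensen's inequality then gives
\begin{align}
\av{V_{2m}}&\ge\sqrt{2/\pi}\,\left[4+2f(\av w)\right],\label{jensen}\\
f(w)&=\int_0^w(w-t)\,t^2e^{-t^2/2}dt ,\nonumber
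\end{align}
where $f$ is convex and increasing.

The nine states form a scalar, a vector and a traceless tensor. Since $w$ is rotation invariant, it is diagonal in this decomposition and constant on each multiplet. The prefactors are $v^2-u^2$, $\vec u\times\vec v$, and the traceless part of $v_iv_j-u_iu_j$. Their squares, summed over components and averaged over directions, are proportional to $(v^2-u^2)^2$, $u^2v^2$ and $u^4+v^4$.

Write $w=R\sin\chi$ and $\max(u,v)=R\cos\chi$, with $0\le\chi\le\pi/4$. In all three cases $R$ has weight $R^9e^{-R^2/2}$, so $\av R=315\sqrt{2\pi}/256$. The weight of $\chi$ is $\sin^22\chi$ times $\cos^22\chi$, $\sin^22\chi$ or $1+\cos^22\chi$, respectively. The ratios of the last two weights to the first increase with $\chi$, so the scalar has the smallest $\av{\sin\chi}$. Its value is $256(1-1/\sqrt2)/(63\pi)$. Consequently
\begin{equation}
\av w\ge5(\sqrt2-1)/\sqrt\pi>1.168 .
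\end{equation}
Truncating the exponential after its cubic term,
\[
f(w)\ge\frac{w^4}{12}-\frac{w^6}{60}+\frac{w^8}{448}-\frac{w^{10}}{4320},
\]
so $f(1.168)>0.119$. Eqn.~(\ref{jensen}) gives $\min\av{V_{2m}}>4.238\sqrt{2/\pi}$, which exceeds the bound (\ref{dense4}).

The tetraquark is thus lower at small $\ell$. For $M/m<r_c$ two mesons are lower at large $\ell$, and continuity gives a crossing.

\subsection{Mixed system and string tension}
Since $V_{mix}\le V_{4Q}$, the bounds in Table~\ref{trial} also hold for the mixed system. Using its lowest state as a trial function for the two-meson Hamiltonian, we find
\begin{equation}
\av{(V_{2m}-V_{4Q})_+}_{mix}\ge E_{2m}-E_{4Q}.
\end{equation}
The left side is the energy saved by connected configurations. As $\rho\to0$ it stays above $0.093\,E_{th}$ in the even case for all masses, and above $0.028\,E_{th}$ in the odd case for $M/m\ge14$. In these cases the dilute mixed system does not reduce to two free mesons.

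The factor $1/2$ in $V_{4Q}$ matters for Eqn.~(\ref{main}). Lattice results support a connected string with the full tension \cite{lattice}, as used in Refs.~\cite{vvr,arr}. In that case the potential is $S\ge r_{12}+r_{34}$. For $M=m$ we may relabel $2\leftrightarrow3$, which turns this lower bound into $r_{13}+r_{24}\ge V_{2m}$. The tetraquark ground state is then never the lower one. Thus, at equal masses, neither value of the tension produces a reversal of the ground states with density.

The bounds (\ref{2m}) do not involve the connected string, and they apply unchanged to the flip-flop model of Ref.~\cite{vvr}. The equal-mass energies reported there are 4.644 for $V_{2m}$ and 5.886 for $S$. The second becomes 3.708 at half tension. Both are consistent with Table~\ref{flavors}.

\section{Conclusions}
We have compared the exact two-meson and tetraquark energies in the string-flip model of Ref.~\cite{tt}. For the ground state the answer is complete: the tetraquark is lower at every density and mass ratio. A transition can therefore appear only when a symmetry restriction excludes this state.

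For wave functions odd in both pairs, the isolated tetraquark falls below threshold at a unique mass ratio between 2 and 8. For smaller ratios, which include $ud$ and $us$, two mesons are favored at low density, and we proved that a transition occurs in a harmonic trap. For ratios of at least 9, which include $ub$, the tetraquark is favored in the dilute limit, contrary to the variational result.

Some questions remain open in the odd case. Our bounds do not decide the $uc$ system. We established the high density ordering in the trap but not in the box, and we did not determine the number of crossings at intermediate density. All statements refer to the spin-independent scalar potentials defined above. Short distance forces and color mixing \cite{vvr13,bicudo} are not included.

\appendix*
\section{Cosine orbitals}
We take $L=\pi$, so that $J_0=1$. Let $X$ have density proportional to $\cos^{2a}s$ on $|s|<\pi/2$, with $a\ge1$. Let $G$ be the centered Gaussian with $\av{|G|}=\av{|X|}$. Its variance satisfies $2\sigma_1^2=\pi\av{|X|}^2$.

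{\it Convex functions}: We use the crossing argument of Karlin and Novikoff \cite{kn}. Let $p$ and $g$ be the densities of $|X|$ and $|G|$. The product formula for the cosine shows that $\ln(p/g)$ is concave in $s^2$ on the support of $p$. So the set where $p>g$ is an interval. For a convex function $\varphi$, let $\Lambda$ be the affine function that agrees with $\varphi(s)+\varphi(-s)$ at the ends of this interval. Then
\[
[\varphi(s)+\varphi(-s)-\Lambda(s)]\,[g(s)-p(s)]\ge0
\]
for all $s>0$. The densities have the same mass and mean, so $\Lambda$ drops out on integration. We get $\av{\varphi(X)}\le\av{\varphi(G)}$.

{\it Variance}: The derivative of $\sin s\,\cos^{-1/3}s$ is $\frac23\cos^{2/3}s+\frac13\cos^{-4/3}s\ge1$. Hence $s\le\sin s\,\cos^{-1/3}s$, and
\[
\int_0^{\pi/2}s\cos^{2a}s\,ds\le\frac1{2a+2/3}.
\]
The normalization integral is $\sqrt\pi/(2Q(a))$, with $Q(a)=\Gamma(a+1)/\Gamma(a+\frac12)$. We use the known inequality $Q(a)^2>a+\frac14$ \cite{kershaw} at the argument $a+\frac12$, and the identity $Q(a)Q(a+\frac12)=a+\frac12$. For $a\ge1$ they give
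\[
Q(a)^2\le\frac{(a+1/2)^2}{a+3/4}\le a+\frac27 .
\]
Since $(a+\frac27)(a+\frac8{21})\le(a+\frac13)^2$, we conclude that
\begin{equation}
2\sigma_1^2\le\frac{Q(a)^2}{(a+1/3)^2}\le\frac1{a+8/21}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{lenz} F. Lenz {\it et al.}, Ann. Phys. {\bf 170}, 65 (1986).
\bibitem{carlson} J. Carlson and V. R. Pandharipande, Phys. Rev. D {\bf 43}, 1652 (1991).
\bibitem{vvr} J. Vijande, A. Valcarce and J.-M. Richard, Phys. Rev. D {\bf 76}, 114013 (2007).
\bibitem{arr} C. Ay, J.-M. Richard and J. H. Rubinstein, Phys. Lett. B {\bf 674}, 227 (2009).
\bibitem{vvr13} J. Vijande, A. Valcarce and J.-M. Richard, Phys. Rev. D {\bf 87}, 034040 (2013).
\bibitem{bicudo} P. Bicudo and M. Cardoso, arXiv:1509.04943.
\bibitem{hallpost} J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1910.08295.
\bibitem{andreev} O. Andreev, arXiv:2510.25605; arXiv:2611.33140.
\bibitem{qcdstring} {\it Doubly heavy tetraquarks in the QCD string model}, arXiv:2612.35876.
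\bibitem{tt} I. A. Toledano Ju\'arez and G. Toledo S\'anchez, Phys. Rev. C {\bf 92}, 065204 (2015), arXiv:1509.07563.
\bibitem{tt2} G. Toledo S\'anchez and I. A. Toledano Ju\'arez, arXiv:1609.05753.
\bibitem{barta} J. Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\bibitem{liebloss} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, 2001), Chap.~3 and Lemma~7.17.
\bibitem{henrot} A. Henrot, {\it Extremum Problems for Eigenvalues of Elliptic Operators} (Birkh\"auser, 2006), Chap.~4.
\bibitem{schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976); A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{art} J.-P. Ader, J.-M. Richard and P. Taxil, Phys. Rev. D {\bf 25}, 2370 (1982).
\bibitem{arv} E. A. G. Armour, J.-M. Richard and K. Varga, Phys. Rep. {\bf 413}, 1 (2005).
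\bibitem{lattice} F. Okiharu, H. Suganuma and T. T. Takahashi, Phys. Rev. D {\bf 72}, 014505 (2005).
\bibitem{kn} S. Karlin and A. Novikoff, Pacific J. Math. {\bf 13}, 1251 (1963).
\bibitem{kershaw} D. Kershaw, Math. Comp. {\bf 41}, 607 (1983).
\end{thebibliography}
\end{document}
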